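\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newcommand{\interval}{\mathcal I}
\newcommand{\alphagw}{\alpha_{GW}}
\newcommand{\maxcut}{\mathrm{mc}}
\newcommand{\expect}{\mathbb E}
\newcommand{\mcproblem}{\textsc{Maximum Cut}\xspace}

\begin{document}
\title{A Short Proof that Goemans-Williamson Can Be Beaten on Interval Graphs and Split Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Beating Goemans-Williamson on Interval Graphs and Split Graphs}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ahn, DeHaan, Kim, and Lee that \mcproblem can be approximated on interval graphs and split graphs with a ratio above the Goemans-Williamson constant $\alphagw \approx 0.878$.
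The margin over $\alphagw$ also improves, from $10^{-34}$ to $2 \cdot 10^{-6}$ for interval graphs and from $10^{-16}$ to $5 \cdot 10^{-5}$ for split graphs.
The main step turns any set $F$ of edges that meets every triangle of an interval graph into a cut that misses at most $15|F|$ edges.
We take $F$ to be the edges of angle at most $120^\circ$ in an outward-rotated SDP solution.
If $F$ is small, this cut is nearly perfect, and if $F$ is large, hyperplane rounding beats its worst case.
\end{abstract}

\section{Introduction}

In the \mcproblem problem, we must divide the vertices of a graph $G = (V,E)$ into two sides so that as many edges as possible run between them.
This paper concerns two classes of inputs.
We call $G$ an \emph{interval graph} if its vertices can be assigned closed real intervals $\interval_v$ so that two vertices are adjacent exactly when their intervals meet.
We call $G$ a \emph{split graph} if $V$ is the disjoint union of a clique $K$ and an independent set $I$.
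The problem is NP-hard on both classes \cite{ABMR23,BJ00}.

On general graphs, Goemans and Williamson \cite{GW95} achieve the ratio $\alphagw \approx 0.878$, which is best possible under the Unique Games Conjecture \cite{KKMO07}.
Ahn, DeHaan, Kim, and Lee \cite{ADKL25} were the first to exceed it on interval graphs and split graphs, by $10^{-34}$ and $10^{-16}$ respectively.
We reprove both results with larger margins.
As in their work, the algorithms are randomized and the ratios hold in expectation.

\begin{theorem} \label{thm:interval}
    On interval graphs, \mcproblem can be approximated within $\alphagw + 2 \cdot 10^{-6}$ in polynomial time.
\end{theorem}

\begin{theorem} \label{thm:split}
    On split graphs, \mcproblem can be approximated within $\alphagw + 5 \cdot 10^{-5}$ in polynomial time.
\end{theorem}

For interval graphs, much better ratios are now known: Ahmadzadeh and Alimi \cite{AA26} and, independently, DeHaan and Lee \cite{DL26} have given approximation schemes.
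Both round each interval at its own scale, arrange the result in a shifted dyadic hierarchy, and design a recursive algorithm for the graph so obtained.
The interest of Theorem~\ref{thm:interval} is therefore in its proof, which needs none of this and yields Theorem~\ref{thm:split} along the way.
For split graphs, we know of no earlier improvement on \cite{ADKL25}.
A separate result of that paper, which we do not revisit, rules out an approximation scheme for split graphs under the Small Set Expansion Hypothesis.

\begin{table}
\centering
\def\arraystretch{1.4}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{|c|c|c|c|}
\hline
 & \cite{ADKL25} & \cite{AA26,DL26} & this paper \\ \hline
Interval graphs & $\alphagw + 10^{-34}$ & $1-\varepsilon$ & $\alphagw + 2 \cdot 10^{-6}$ \\ \hline
Split graphs & $\alphagw + 10^{-16}$ & -- & $\alphagw + 5 \cdot 10^{-5}$ \\ \hline
\end{tabular}
\medskip
\caption{Polynomial-time approximation ratios for \mcproblem.}
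\end{table}

\subsection{Our Techniques}

We keep the win-win plan of \cite{ADKL25}.
Every triangle has an edge whose SDP angle is at most $120^\circ$, well below the angle of about $134^\circ$ at which hyperplane rounding is weakest.
So many triangles should help the rounding, while few triangles should allow a nearly perfect cut.
Carrying this out takes fourteen lemmas in \cite{ADKL25}.
We replace each half of the plan with a direct argument.

\subsubsection{Covering Triangles Instead of Packing Them.}

Ahn et al.\ build an edge-disjoint triangle packing by repeatedly classifying the vertices as small or large, finding a suitable clique, packing it, and deleting it.
No packing is needed.
The edges of angle at most $120^\circ$ already form a set $F$ that meets every triangle, and we can read a cut off $F$ itself.
Each edge outside $F$ selects the endpoint that is incident to more edges of $F$, and the selected vertices form one side.
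Only edges of $F$ can lie within the other side, and a double count shows that at most $14|F|$ edges lie within the selected side.
This construction is the new ingredient of the paper.

Removing bridges, and cutting a split graph between $K$ and $I$, are taken from \cite{ADKL25}.
Our double count (Lemma~\ref{lem:marks}) is a sharper form, with a different proof, of an inequality that they use to bound the number of edges between large vertices.
Similar charging arguments, based on distance in a sorted order, appear in \cite{AA26,DL26}.

\subsubsection{Analysis of the Rotated Goemans-Williamson Algorithm.}

An edge of angle $0$ is far from the worst angle, but gives the rounding no advantage.
Ahn et al.\ deal with such edges by rerandomizing the vertices near the hyperplane, which leads to conditional Gaussian estimates and several cases.
We use the \emph{outward rotation} of Zwick \cite{Zwi99} instead.
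It makes every angle at least $\eta$ at a cost of $\mathcal O(\eta^2)$ per edge, and then each edge of $F$ gains $\Omega(\eta)$.
Its use in this setting is not new: George, Louis, and Paul \cite{GLP25} build on \cite{Zwi99} to beat $\alphagw$ on graphs with $\Omega(|E|)$ edge-disjoint triangles.
We include the few lines of analysis that we need.

\subsection{Preliminaries}

\subsubsection{Graphs.}
All graphs are finite, simple, and unweighted, and $n := |V|$.
For $S \subseteq V$, let $E[S]$ be the set of edges with both ends in $S$, and let $\delta(S)$ be the set of edges with exactly one end in $S$.
The cut $\delta(S)$ \emph{misses} the edges of $E \setminus \delta(S)$.
We write $\maxcut(G)$ for the largest size of a cut and $N(v)$ for the neighborhood of $v$.
A \emph{triangle cover} is a set $F \subseteq E$ that contains an edge of every triangle.
Given an interval representation, the \emph{bag} at $t \in \mathbb R$ is $B_t := \{v \in V \mid t \in \interval_v\}$.

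Interval graphs and split graphs are closed under taking induced subgraphs.
They are also \emph{chordal}, meaning that every cycle of length at least four has a chord.
A partition $V = K \sqcup I$ of a split graph can be found in polynomial time \cite{HS81}.

\subsubsection{Hyperplane Rounding.}
We use three facts from \cite{GW95}.
First, for any fixed $\varepsilon > 0$, semidefinite programming finds in polynomial time unit vectors $x_v \in \mathbb R^n$ whose \emph{value} $\frac12 \sum_{uv \in E} (1 - x_u \cdot x_v)$ is at least $(1-\varepsilon) \cdot \maxcut(G)$.
Second, a uniformly random hyperplane through the origin separates two unit vectors at angle $\theta$ with probability $\theta/\pi$.
Third, the constant $\alphagw := \min_{0 < \theta \leq \pi} \frac{2}{\pi} \frac{\theta}{1 - \cos\theta}$ lies between $0.878$ and $0.879$.

\section{Triangle Cover and Maximum Cut Tradeoff}

In this section we show how to turn a small triangle cover into a large cut.

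\begin{theorem} \label{thm:tradeoff}
    Let $G$ be an interval graph and $C = 15$, or a split graph and $C = 3$.
    Given a triangle cover $F$ of $G$, we can find in polynomial time a cut that misses at most $C|F|$ edges.
\end{theorem}

We first dispose of the edges that lie in no triangle.

\begin{lemma} \label{lem:bridges}
    It suffices to prove Theorem~\ref{thm:tradeoff} when every edge of $G$ lies in a triangle.
\end{lemma}

\begin{proof}
    Delete all bridges of $G$, and call the resulting components \emph{pieces}.
    Each piece is an induced subgraph of $G$, and $F$ restricts to a triangle cover of it.
    Every edge of a piece lies on a cycle in that piece.
    A shortest cycle through the edge has no chord, so it is a triangle.

    Now take a cut of each piece.
    The bridges join the pieces into a forest.
    Moving outward from a root of each tree, and swapping the two sides of a piece when necessary, we cut every bridge.
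    The resulting cut of $G$ misses only the edges that were missed within the pieces. \qed
\end{proof}

For the rest of the section, we assume that every edge lies in a triangle.

\subsection{Warmup: Split Graphs}

\begin{proof}[Theorem~\ref{thm:tradeoff} for split graphs]
    The cut $\delta(K)$ misses only $E[K]$.
    If $|K| \geq 3$, a uniformly random edge of a uniformly random triangle of $K$ is uniform on $E[K]$, and it belongs to $F$ with probability at least $1/3$.
    Hence $|E[K]| \leq 3|F|$.
    If $|K| \leq 2$, then $E[K]$ is empty or a single edge.
    Such an edge lies in a triangle, so $|E[K]| \leq |F|$. \qed
\end{proof}

\subsection{Finding a Cut in an Interval Graph}

Fix an interval representation of $G$.
The next lemma says that intervals which each pass through some small bag span few edges, however crowded they are elsewhere.

\begin{lemma} \label{lem:marks}
    Let $L \subseteq V$, and mark a point $t_v \in \interval_v$ for each $v \in L$. Then
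    \[
        |E[L]| \leq \sum_{v \in L} \bigl(2|B_{t_v}| - 1\bigr).
    \]
\end{lemma}

\begin{proof}
    Name the vertices of $L$ as $1, \ldots, k$ so that $t_1 \leq \cdots \leq t_k$.
    Let $\ell_i$ be the number of $h < i$ with $t_h \in \interval_i$, and let $r_i$ be the number of $h > i$ with $t_h \in \interval_i$.

    Consider an edge $ij \in E[L]$ with $i < j$.
    The union $\interval_i \cup \interval_j$ is an interval, so it contains $t_h$ whenever $i < h < j$.
    Thus $j - i \leq r_i + \ell_j + 1$.
    If $r_i \geq \ell_j$, then $j - i \leq 2r_i + 1$, and we charge the edge to $i$.
    Otherwise $j - i \leq 2\ell_j$, and we charge it to $j$.

    Each vertex $i$ is charged for at most $2r_i + 1$ edges to later vertices and at most $2\ell_i$ edges to earlier ones.
    So $|E[L]| \leq k + 2\sum_i (\ell_i + r_i)$.
    The last sum counts the pairs $(h,i)$ with $h \neq i$ and $t_h \in \interval_i$, and is therefore at most $\sum_h (|B_{t_h}| - 1)$. \qed
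\end{proof}

\begin{proof}[Theorem~\ref{thm:tradeoff} for interval graphs]
    Let $f_v$ be the number of edges of $F$ incident to $v$.
    We return the cut $\delta(L)$, where
    \[
        L := \{v \in V \mid f_v \geq f_u \text{ for some } uv \in E \setminus F\}.
    \]
    Every edge outside $F$ has an end in $L$, so $E[V \setminus L] \subseteq F$.

    To bound $|E[L]|$, take $v \in L$ and an edge $uv \notin F$ with $f_v \geq f_u$.
    This edge lies in a triangle, and for each common neighbor $w$ of $u$ and $v$, the cover $F$ contains $uw$ or $vw$.
    Therefore
    \[
        1 \leq |N(u) \cap N(v)| \leq f_u + f_v \leq 2f_v,
    \]
    and in particular $f_v \geq 1$.
    Mark any point $t_v \in \interval_u \cap \interval_v$.
    Its bag contains only $u$, $v$, and common neighbors of the two, so $|B_{t_v}| \leq 2f_v + 2$.
    By Lemma~\ref{lem:marks},
    \[
        |E[L]| \leq \sum_{v \in L} (4f_v + 3) \leq 7 \sum_{v \in L} f_v \leq 14|F|.
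    \]
    In total, $\delta(L)$ misses at most $15|F|$ edges. \qed
\end{proof}

\section{Analysis of the Rotated Goemans-Williamson Algorithm}

It remains to find a triangle cover.
Algorithm~\ref{alg:rotate} returns one, together with a random cut whose guarantee improves with the size of the cover.
Below, $\{\mathbf e_v\}_{v \in V}$ is the standard basis of $\mathbb R^n$.

\begin{algorithm}[H]
\caption{$\textsc{RotateGW}(G = (V,E), \eta)$}
\label{alg:rotate}
\begin{algorithmic}
\State Compute unit vectors $x_v \in \mathbb R^n$ of value at least $(1 - \eta^2/20) \cdot \maxcut(G)$.
\State $y_v \gets \bigl(\sqrt{\cos\eta}\; x_v,\ \sqrt{1 - \cos\eta}\; \mathbf e_v\bigr) \in \mathbb R^{2n}$ for each $v \in V$.
\State $F \gets \{uv \in E \mid y_u \cdot y_v \geq -1/2\}$.
\State $S \gets \{v \in V \mid z \cdot y_v \geq 0\}$ for a uniformly random unit vector $z \in \mathbb R^{2n}$.
\State Return $F$ and $S$.
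\end{algorithmic}
\end{algorithm}

The algorithm runs in polynomial time for fixed $\eta$, and $F$ does not depend on the random vector $z$.

\begin{theorem} \label{thm:rounding}
    For any graph $G$ and any $0 < \eta \leq 0.02$, the set $F$ returned by Algorithm~\ref{alg:rotate} is a triangle cover, and
    \[
        \expect[|\delta(S)|] \geq \Bigl(\alphagw - \frac{\eta^2}{2}\Bigr) \cdot \maxcut(G) + 0.3\,\eta\,|F|.
    \]
\end{theorem}

To prove this, we keep track of the slack in the Goemans-Williamson analysis,
\[
    g(\theta) := \frac{\theta}{\pi} - \alphagw \cdot \frac{1 - \cos\theta}{2}.
\]
By the definition of $\alphagw$, we have $g \geq 0$ on $[0,\pi]$.

\begin{lemma} \label{lem:slack}
    If $0 < \eta \leq 0.02$ and $\eta \leq \theta \leq 2\pi/3$, then $g(\theta) \geq 0.3\,\eta$.
\end{lemma}

\begin{proof}
    The derivative $g'(\theta) = \frac1\pi - \frac{\alphagw}{2}\sin\theta$ is decreasing on $[0, \pi/2]$.
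    It is negative on $[\pi/2, 2\pi/3]$, because $\frac{\sqrt3}{4}\alphagw > 0.38 > \frac1\pi$.
    So $g$ first rises and then falls on $[0, 2\pi/3]$, and its minimum on $[\eta, 2\pi/3]$ is at an endpoint.
    There we have $g(\eta) \geq \frac{\eta}{\pi} - \frac{\eta^2}{4} \geq 0.3\,\eta$ and $g(2\pi/3) = \frac23 - \frac34\alphagw > 0.007 > 0.3\,\eta$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:rounding}]
    The $y_v$ are unit vectors.
    A triangle on $u,v,w$ with no edge in $F$ would give $\|y_u + y_v + y_w\|^2 < 3 - 6 \cdot \frac12 = 0$.
    Hence $F$ is a triangle cover.

    For $e = uv \in E$, let $\theta_e$ be the angle between $y_u$ and $y_v$.
    Since $\cos\theta_e = (x_u \cdot x_v)\cos\eta$, we have
    \[
        \theta_e \geq \eta \qquad \text{and} \qquad 1 - \cos\theta_e \geq (1 - x_u \cdot x_v)\cos\eta.
    \]
    The edges of $F$ also have $\theta_e \leq 2\pi/3$, so Lemma~\ref{lem:slack} applies to them.
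    Thus
    \begin{align*}
        \expect[|\delta(S)|] = \sum_{e \in E} \frac{\theta_e}{\pi}
        &= \alphagw \sum_{e \in E} \frac{1 - \cos\theta_e}{2} + \sum_{e \in E} g(\theta_e) \\
        &\geq \alphagw \cos\eta \cdot \Bigl(1 - \frac{\eta^2}{20}\Bigr) \cdot \maxcut(G) + 0.3\,\eta\,|F|.
    \end{align*}
    As $\cos\eta \geq 1 - \eta^2/2$, the coefficient of $\maxcut(G)$ is at least $\alphagw(1 - 0.55\,\eta^2) \geq \alphagw - \eta^2/2$. \qed
\end{proof}

The main results follow by taking the better of the two cuts.

\begin{proof}[Theorems~\ref{thm:interval} and~\ref{thm:split}]
    Let $C$ be as in Theorem~\ref{thm:tradeoff}, and set $\eta := 0.03/C$.
    Run Algorithm~\ref{alg:rotate} to obtain $F$ and $S$, and apply Theorem~\ref{thm:tradeoff} to $F$ to obtain a cut $\delta(S')$.
    Output the larger of $\delta(S)$ and $\delta(S')$.

    If $C|F| \leq 0.1|E|$, then $|\delta(S')| \geq 0.9|E| \geq 0.9 \cdot \maxcut(G)$, which is more than we need.
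    Otherwise $0.3\,\eta\,|F| \geq \eta^2|E| \geq \eta^2 \cdot \maxcut(G)$, and Theorem~\ref{thm:rounding} gives
    \[
        \expect[|\delta(S)|] \geq \Bigl(\alphagw + \frac{\eta^2}{2}\Bigr) \cdot \maxcut(G).
    \]
    For interval graphs, $\eta = 0.002$ and $\eta^2/2 = 2 \cdot 10^{-6}$.
    For split graphs, $\eta = 0.01$ and $\eta^2/2 = 5 \cdot 10^{-5}$. \qed
\end{proof}

\end{document}
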